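\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\cala{{\mathcal A}}
\def\calb{{\mathcal B}}
\def\calh{{\mathcal H}}
\def\Rb{{\mathbb R}}
\def\Cb{{\mathbb C}}
\def\tr{\mathrm{tr}}
\def\ch{\mathrm{ch}}
\def\diag{\mathrm{diag}}
\def\calg{C_{\mathrm{alg}}}
\def\fin{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corol}{COROLLARY}
\newtheorem{theo}{THEOREM}

\begin{document}
\begin{center}
{\bf NONCOMMUTATIVE FOUR-DIMENSIONAL SPHERICAL MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Connes and Dubois-Violette classified the noncommutative spherical manifolds of dimension three. We treat dimension four. The main result is that every 4-dimensional spherical manifold with at least five linearly independent coordinates, and every noncommutative one with a faithful trace, is a quotient of a member of one of four explicit families. The first family has seven parameters, and the suspensions of the noncommutative 3-spheres account for three of them. The second consists of generalized Weyl algebras and has five moduli. The third contains a five-parameter deformation of a sphere whose commutation rules are those of a pentagon. The fourth is a one-parameter family with six coordinates. For generic parameters in the first two families, and in the third near the pentagon, we prove that the Hochschild dimension is four and that the volume form is non-trivial in homology.
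\end{abstract}

\section{Introduction}

This paper is devoted to the $K$-theoretic equations which define noncommutative spheres \cite{C,CL,CD1}, in dimension four. By a {\sl solution} we mean a pair $(\cala,e)$, where $\cala\neq0$ is a complex unital $\ast$-algebra generated by the entries of a matrix $e\in M_4(\cala)$ with
\begin{equation}\label{main}
e=e^2=e^*,\qquad \ch_0(e)=0,\qquad \ch_1(e)=0 .
\end{equation}
Here
\[
\ch_k(e)=\sum\Big(e^{i_0}_{i_1}-\tfrac12\delta^{i_0}_{i_1}\Big)\otimes e^{i_1}_{i_2}\otimes\dots\otimes e^{i_{2k}}_{i_0}\ \in\ \cala\otimes(\cala/\Cb1)^{\otimes 2k}.
\]
A solution is a {\sl spherical manifold} when the Hochschild cycle $\ch_2(e)$, its volume form, is non-zero. We call {\sl coordinates} the linear combinations of the entries of $F=2e-1$, and we write $d$ for the dimension of the space $\calh$ which they form. For the ordinary 4-sphere $d=5$.

The analogous equations have only commutative solutions in dimension two \cite{C}. In dimension three, Theorem 1 of \cite{CD1} shows that every solution is a quotient of a member of a 3-parameter family $S^3_{\mathbf u}$, which is studied further in \cite{CD2}. In dimension four the problem goes back to Connes and Landi \cite{CL}, who found the spheres $S^4_\theta$. Further solutions are the suspensions $S^4_{\mathbf u}$ of \cite{CD1} and the spheres in the noncommutative products of Euclidean spaces of \cite{DL}. For the instanton projections of \cite{DLM,BG,S} the chain $\ch_1$ is in general non-zero. We know of no classification beyond dimension three. (A sequel to \cite{CD2} on higher dimensions is cited in \cite{DL} as being in preparation; we have not seen it.)

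Our main result, Theorem \ref{class}, extends the classification of \cite{CD1} to dimension four. The answer is considerably larger than the family of suspensions. There are four families (I)--(IV), and the $S^4_{\mathbf u}$ have codimension four in the first of them. The only spherical manifolds which can escape the list have $d\le4$. They are either commutative quotients of the algebra of the ordinary 3-sphere, or algebras without a faithful trace. We do not describe these degenerate solutions further.

The method is to turn (\ref{main}) into a condition on a linear space of matrices. Under the isomorphism $\mathfrak{su}(4)\simeq\mathfrak{so}(6)$ this condition says that both the Pfaffian and the Cartan 3-form vanish on the space. For the Pfaffian we rely on a theorem of B\"ohning and von Bothmer \cite{BB}, which builds on \cite{MM,Co}.

The paper is organized as follows. Section \ref{null} contains the reduction to linear algebra. In Section \ref{spheres} we obtain the four families and the classification. Section \ref{moduli} introduces the pentagon and counts moduli. In Section \ref{hoch} we compute the Hochschild dimension and prove that the volume forms are non-trivial. Section \ref{further} lists what remains open, and the Appendix disposes of three exceptional types of spaces.

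Throughout, $\sigma_k$ are the Pauli matrices, $\tau_0=1$ and $\tau_k=i\sigma_k$. We put $\{a,b\}=ab+ba$, and $[\cala,\cala]$ is the span of the commutators. Two solutions are {\sl equivalent} if a $\ast$-isomorphism carries one projection to a conjugate of the other by a constant unitary matrix. {\sl Quotients} are defined in the same way with surjective $\ast$-homomorphisms. A solution is {\sl graded} if $F$ anticommutes with a constant hermitian involution. In that case all the $\ch_k(e)$ vanish, so a graded solution is not a spherical manifold.

\section{Null subspaces}\label{null}

A real space $V$ of hermitian $4\times4$ matrices will be called {\sl null} if
\[
\tr(v)=0,\qquad \tr(vv'v'')=0\qquad\text{for all } v,v',v''\in V .
\]
Given a basis $v_a$ of $V$, let $\cala_V$ be the unital $\ast$-algebra generated by hermitian elements $x^a$ with the relations $F_V^2=1$, where $F_V=\sum v_a\otimes x^a$. We put $e_V=\frac12(1+F_V)$.

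Conversely, for a solution $(\cala,e)$ let $V(F)$ be the space of the matrices $(\mathrm{id}\otimes f)(F)$, where $f$ runs over the hermitian linear forms on $\cala$. If $v_a$ is a basis of $V(F)$, then $F=\sum v_a\otimes x^a$ for a hermitian basis $x^a$ of $\calh$. In particular $\dim V(F)=d$.

\begin{proposition}\label{red}
If $V$ is null, then $e_V$ satisfies $(\ref{main})$. If $(\cala,e)$ is a solution, then $V(F)$ is null, and $(\cala,e)$ is a quotient of $(\cala_V,e_V)$ for every null $V\supset V(F)$.
\end{proposition}

Only the nullity of $V(F)$ needs an argument, because $\ch_1$ is taken modulo scalars. Choose a hermitian form $f_0$ with $f_0(1)=1$ and put $v_0=(\mathrm{id}\otimes f_0)(F)$. Let $V_1\subset V(F)$ come from the forms which kill $1$. Then $V(F)=\Rb v_0+V_1$, and $F=v_0\otimes1+F_1$ with $F_1\in V_1\otimes\cala$. The conditions $\ch_0=\ch_1=0$ say that $\tr (v)=0$ and $\tr(vV_1V_1)=0$ for $v\in V(F)$. Hence $F^2=1$ gives
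\[
0=\tr(vF^2)=\tr(vv_0^2)\,1+\tr(v\{v_0,F_1\}).
\]
For $v\in V_1$ the last term vanishes, so $\tr(V_1v_0^2)=0$. The last term then vanishes for $v=v_0$ as well, so $\tr(v_0^3)=0$.\fin

Let $W=\Rb^6$ have the orthonormal basis $e_0,\dots,e_5$. Write $W=S\oplus K$ with $S=\langle e_0,\dots,e_3\rangle$ and $K=\langle e_4,e_5\rangle$. Put
\[
\Gamma_\mu=\begin{pmatrix}0&\tau_\mu\\ \tau_\mu^*&0\end{pmatrix}\quad(0\le\mu\le3),\qquad
\Gamma_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We identify $\Lambda^2W$ with the traceless hermitian matrices by $e_j\wedge e_5=\Gamma_j$ and $e_j\wedge e_k=i\Gamma_j\Gamma_k$, for $j,k\le4$ and $j\ne k$. This is the half-spin representation, so conjugation by $SU(4)$ becomes the action of $SO(6)$. The space $\Lambda^2S$ consists of the matrices $\diag(\sigma\cdot\alpha,\sigma\cdot\beta)$ with $\alpha,\beta\in\Rb^3$, the two blocks being the self-dual and anti-self-dual parts. The space $S\wedge K$ consists of the block off-diagonal matrices.

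We write $(\,,)$ for the scalar products on $W$ and $\Lambda^2W$, extended $\Cb$-bilinearly. The bracket of $\Lambda^2W=\mathfrak{so}(6)$ is
\[
[p\wedge q,p'\wedge q']=(q,p')\,p\wedge q'-(p,p')\,q\wedge q'-(q,q')\,p\wedge p'+(p,q')\,q\wedge p' .
\]
For a suitable orientation, the matrix product is
\begin{equation}\label{prod}
vv'=(v,v')\,1+*(v\wedge v')+i[v,v'],
\end{equation}
as one checks on basis elements. Therefore $V\subset\Lambda^2W$ is null if and only if
\begin{equation}\label{two}
V\wedge V\wedge V=0\qquad\text{and}\qquad [V,V]\perp V .
\end{equation}

The first condition is the vanishing of the Pfaffian. For a basis $u_1,u_2,u_3$, $u'_1,u'_2,u'_3$ of $W_\Cb$ and a cyclic permutation $(i,j,k)$, put
\[
\varepsilon_i=u_j\wedge u_k,\qquad \eta_i=u_j\wedge u'_k+u'_j\wedge u_k,\qquad \varepsilon'_i=u'_j\wedge u'_k .
\]
The main theorem of \cite{BB} (see Table 1 there) states that {\sl a subspace of $\Lambda^2W_\Cb$ on which the Pfaffian vanishes is contained in a space of one of the following six types}, where $U_k\subset W_\Cb$ has dimension $k$:
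\[
\begin{array}{ll}
\text{(a) } \Lambda^2U_5, &\text{(d) } \langle\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon'_1,\varepsilon'_2,\varepsilon'_3\rangle,\\
\text{(b) } U_2\wedge W_\Cb, &\text{(e) } \langle\varepsilon_1,\varepsilon_2,\varepsilon_3,\eta_1,\eta_2,\eta_3\rangle,\\
\text{(c) } U_1\wedge W_\Cb+\Lambda^2U_4,\ \ U_1\subset U_4,\quad &\text{(f) } \langle\eta_1,\eta_2,\eta_3,\varepsilon_3,\varepsilon'_3\rangle .
\end{array}
\]
We say that $V$ has a given type if $V_\Cb$ lies in a space of that type. The {\sl support} of a set of bivectors is the smallest subspace $U$ such that $\Lambda^2U$ contains the set. We shall also use the invariant
\[
I(V)=\{y\in W:\ y\wedge V\wedge V=0\}.
\]

\begin{lemma}\label{real}
If $V$ has type {\rm(a)}, {\rm(b)} or {\rm(c)}, then it has one of these types with real subspaces $U_k$. If it has type {\rm(c)} and neither {\rm(a)} nor {\rm(b)}, then the flag $U_1\subset U_4$ is unique and $U_1=I(V)_\Cb$.
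\end{lemma}

In case (a), replace $U_5$ by a real space containing $U_5\cap\bar U_5$. In case (b) with $U=U_2$ not real, $V_\Cb$ lies in both $U\wedge W_\Cb$ and $\bar U\wedge W_\Cb$. If $U\cap\bar U=0$, then $V_\Cb\subset U\wedge\bar U$, which gives real type (a). If $U\cap\bar U$ is a line $\ell$, then $V_\Cb\subset\ell\wedge W_\Cb+\Lambda^2(U+\bar U)$, which gives real type (c).

In the remaining case write $U_1=\Cb u$, $U_4=U_1\oplus U_3$ and $W_\Cb=U_4\oplus U''$. An element of $V_\Cb$ is $v=u\wedge(p+q)+B$, with $p\in U_3$, $q\in U''$ and $B\in\Lambda^2U_3$. The map $v\mapsto q$ is onto, since (a) is excluded. The map $v\mapsto B$ is onto, since (b) is excluded. One has $v\wedge v=2u\wedge(p+q)\wedge B$, so $u\in I(V)_\Cb$. Let $y=y_3+y''\in U_3\oplus U''$ lie in $I(V)_\Cb$. Then $y''\wedge q\wedge B$ vanishes identically, whence $y''=0$. Next $y_3\wedge q\wedge B$ vanishes identically, whence $y_3=0$. So $U_1=I(V)_\Cb$, and $U_4/U_1$ is the support of the image of $V_\Cb$ in $\Lambda^2(W_\Cb/U_1)$. Both are real.\fin

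\section{Noncommutative 4-spheres}\label{spheres}

We describe a subspace $V$ by writing down the matrix $F_V$. In the four families below the generators $s,t,x^\mu,a_j,b_j$ are hermitian, and $z$ stands for a pair of hermitian generators. The relations are always $F^2=1$.

\medskip\noindent{\bf(I)} For $\varphi_0=0$, angles $\varphi_1,\varphi_2,\varphi_3$ and $m\in\Rb^4$,
\[
F=\begin{pmatrix}t&Z\\Z^*&-t\end{pmatrix},\qquad Z=\sum_{\mu=0}^3e^{i\varphi_\mu}(x^\mu+im_\mu t)\,\tau_\mu .
\]
{\bf(II)} For $g\in SL(3,\Rb)$ and $x=(x^1,x^2,x^3)$,
\[
F=\begin{pmatrix}\sigma\cdot x&z\\z^*&-\sigma\cdot gx\end{pmatrix}.
\]
{\bf(III)} Let $(z_1,z_2,z_3,z_4):\Rb^3\to\Cb^4$ be an injective real linear map such that, with $\omega_j=z_j\wedge\bar z_j$,
\begin{equation}\label{three}
\omega_3=-\omega_1-\omega_2,\quad\omega_4=\omega_1-\omega_2,\quad
\mathrm{Im}(z_1\wedge z_2\wedge\bar z_3+z_1\wedge z_4\wedge\bar z_2)=0 .
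\end{equation}
Regarding the $z_j$ as linear combinations of $x^1,x^2,x^3$, put
\begin{equation}\label{sp}
F=\begin{pmatrix}s&z_1&z_3&z_2\\z_1^*&t&z_2&z_4\\z_3^*&z_2^*&-s&-z_1^*\\z_2^*&z_4^*&-z_1&-t\end{pmatrix}.
\end{equation}
{\bf(IV)} For $0<\psi<\pi$ and $\sigma_\psi=\cos\psi\,\sigma_2+\sin\psi\,\sigma_3$,
\[
F=\begin{pmatrix}\sigma_1a_1+\sigma_2a_2&z\\z^*&-\sigma_1b_1-\sigma_\psi b_2\end{pmatrix}.
\]

In (I) the relations say that $t$ is central and that $ZZ^*=Z^*Z=1-t^2$. For $m=0$ one recovers the suspensions $S^4_{\mathbf u}$ of \cite{CD1}. The parameters $m_\mu$ add terms of lower order in the $x^\mu$ to the Sklyanin-type relations of that paper. For instance $\varphi=0$ and $m=(m_0,0,0,0)$ make $x^0$ central and give $[x^1,x^2]=2im_0t\,x^3$ with its cyclic permutations.

In (II) the $x^k$ commute with each other, and
\[
x^kz=z\,(gx)^k,\qquad zz^*=1-|x|^2,\qquad z^*z=1-|gx|^2 .
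\]
This is a generalized Weyl algebra in the sense of \cite{Ba}. It is a $\theta$-deformation of $S^4$ when $g$ is a rotation.

In the next three lemmas, inclusions are understood up to conjugation. We call $V$ graded if $F_V$ anticommutes with a constant hermitian involution.

\begin{lemma}\label{lb}
The spaces {\rm(I)} are null. A null space of real type {\rm(b)} is graded or is contained in one of them.
\end{lemma}

Take $U_2=K_\Cb$. The elements of $K\wedge W$ are the matrices $\left(\begin{smallmatrix}t&Z\\Z^*&-t\end{smallmatrix}\right)$ with $t\in\Rb$ and $Z\in M_2(\Cb)$. On this space the trace of a triple product is the 3-form $2i\,t\wedge\omega$, where $\omega(Z,Z')=\mathrm{Im}\,\tr(ZZ'^*)$. If $t$ vanishes on $V$, then $V$ is graded by $\Gamma_4$. Otherwise $V=\Rb(1,Z_0)\oplus L$ with $L\subset M_2(\Cb)$. It is null exactly when $L$ is isotropic for $\omega$, whatever $Z_0$ may be.

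Enlarge $L$ to a Lagrangian subspace. As in \cite[Section 2]{CD1}, the decomposition $U(4)=SO(4)\cdot T^4\cdot O(4)$ shows that, after a rotation of $S$, $L$ is the real span of the $e^{i\varphi_\mu}\tau_\mu$. A rotation of $K$ makes $\varphi_0=0$. Since $M_2(\Cb)=L\oplus iL$, we may take $Z_0\in iL$. This gives (I).\fin

\begin{lemma}\label{lc}
The spaces {\rm(II)} and {\rm(IV)} are null. A null space of real type {\rm(c)} is graded or is contained in one of them.
\end{lemma}

Take $U_1=\Cb e_0$ and $U_4=S_\Cb$. The elements of $\Lambda^2S\oplus e_0\wedge K$ are the matrices $\left(\begin{smallmatrix}\sigma\cdot\alpha&z\\ \bar z&\sigma\cdot\beta\end{smallmatrix}\right)$ with $z\in\Cb$. The trace of a triple product is the 3-form $2i(\alpha^*\!\det+\beta^*\!\det)$, which does not involve $z$. So we may enlarge $V$ until it contains $e_0\wedge K$.

Suppose that one of the maps $\alpha,\beta:V\to\Rb^3$ is onto. Then so is the other, and both have the kernel of the 3-form $\alpha^*\!\det=-\beta^*\!\det$ as their kernel. Hence $\beta=-g\alpha$ with $\det g=1$, which is (II). Otherwise $\alpha$ and $\beta$ take values in two planes. A simultaneous rotation gives (IV) with $0\le\psi<\pi$. For $\psi=0$ the space is graded by $\diag(\sigma_3,-\sigma_3)$.\fin

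\begin{lemma}\label{la}
The spaces {\rm(III)} are null, and every five-dimensional null space of real type {\rm(a)} is conjugate to one of them. A null space of real type {\rm(a)} is graded, or is contained in a space {\rm(III)}, or is contained in a four-dimensional null space $V'$ for which $\cala_{V'}$ is a quotient of the commutative algebra $\calg(S^3)$.
\end{lemma}

Let $\mathfrak g\simeq\mathfrak{so}(5)$ be the space of bivectors of a hyperplane of $W$. For subspaces of $\mathfrak g$ only the second condition in (\ref{two}) matters. If $V'$ is maximal among the null subspaces of $\mathfrak g$, it is therefore the orthogonal of $[V',V']$ in $\mathfrak g$. With $k=\dim V'$ this gives $10-k\le\binom k2$, so $k\ge4$.

If $k=4$, the bracket is injective on $\Lambda^2V'$. In (\ref{prod}) the term $*(v\wedge v')$ is orthogonal to $\mathfrak g$. So, for an orthonormal basis $v_a$, the relation $F_{V'}^2=1$ implies
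\[
\sum_{a<b}[v_a,v_b]\otimes[x^a,x^b]=0,\qquad\sum_a(x^a)^2=1 .
\]
Thus $\cala_{V'}$ is a quotient of $\calg(S^3)$.

Now let $V\subset\mathfrak g$ be null with $\dim V\ge5$. The Grassmannian $Gr(2,5)\subset P_9$ has codimension 3 and odd degree 5. A generic real $P_3$ therefore meets it in a real point, and by compactness so does every real $P_3$. Hence $V$ contains a non-zero decomposable bivector $v$.

The 2-form $([v,\cdot\,],\cdot)$ on $\mathfrak g$ has rank 6. Its kernel is the centralizer $\Rb v\oplus\mathfrak{so}(3)$ of $v$. As $V$ is isotropic, it meets this centralizer in dimension at least 2. So $V$ contains a Cartan subalgebra $\mathfrak t$, and $V=\mathfrak t\oplus V_1$ with $V_1\perp\mathfrak t$.

Since $\mathrm{Spin}(5)=Sp(2)$, we may conjugate $\mathfrak g$ to the space of all matrices of the shape (\ref{sp}) with $s,t\in\Rb$ and $z_j\in\Cb$, and $\mathfrak t$ to the diagonal ones. The triple trace is alternating on $\mathfrak g$. Treating the entries as 1-forms, one finds
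\[
\tr(F\wedge F\wedge F)=6\,s\wedge\Omega_s+6\,t\wedge\Omega_t+12i\,\mathrm{Im}(z_1\wedge z_2\wedge\bar z_3+z_1\wedge z_4\wedge\bar z_2),
\]
where $\Omega_s=\omega_1+\omega_2+\omega_3$ and $\Omega_t=-\omega_1+\omega_2+\omega_4$. Thus $\mathfrak t\oplus V_1$ is null if and only if (\ref{three}) holds on $V_1$. For $\dim V_1=3$ this is (III).

The form $\Omega=2\Omega_s+\Omega_t$ is non-degenerate on $\Cb^4$, so the only other possibility is $\dim V_1=4$. Then $V_1$ is Lagrangian for $\Omega$ and isotropic for $\Omega_s$, hence stable under $\Omega^{-1}\Omega_s$. This operator has the distinct eigenvalues $1,\frac13,\frac12,0$ on the four coordinate planes. So $V_1$ is a sum of four real lines, one in each plane. Using the maximal torus we make $z_1$ and $z_2$ real on $V_1$. The last equation of (\ref{three}) then makes $z_3$ and $z_4$ real. Such matrices anticommute with the block matrix $\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$, so $V$ is graded. (Null spaces of the Cartan form of maximal dimension are studied in general in \cite{H}.)\fin

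The types (d), (e), (f) contribute no further family. The following lemma is proved in the Appendix.

\begin{lemma}\label{ld}
Let $(\cala,e)$ be a solution which is not graded, and suppose that $V(F)$ has none of the types {\rm(a)}, {\rm(b)}, {\rm(c)}. Then $d\le4$, and there is a coordinate $x\ne0$ with $xx^*\in[\cala,\cala]$.
\end{lemma}

Each of the spaces (I)--(IV) contains a decomposable bivector of length one. Its square is $1$, so it defines a character, and the corresponding algebra is non-zero. Proposition \ref{red}, the theorem of \cite{BB} and Lemmas \ref{real}--\ref{ld} now give the classification.

\begin{theo}\label{class}
$(i)$ Each member of the families {\rm(I)--(IV)}, with $e=\frac12(1+F)$, is a solution of $(\ref{main})$.

$(ii)$ Let $(\cala,e)$ be a solution with $\ch_2(e)\ne0$. Then $(\cala,e)$ is a quotient of a member of one of the families {\rm(I)--(IV)}, unless $d\le4$ and one of the following holds:

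$(\alpha)$ $\cala$ is a quotient of the commutative algebra $\calg(S^3)$;

$(\beta)$ $xx^*$ is a sum of commutators for some coordinate $x\neq0$.
\end{theo}

\begin{corol}
Let $(\cala,e)$ be a 4-dimensional spherical manifold. If it has five linearly independent coordinates, or if $\cala$ is noncommutative and has a faithful trace, then it is a quotient of a member of {\rm(I)--(IV)}.
\end{corol}

\section{The pentagon and the number of moduli}\label{moduli}

Let $\mathfrak g=\Lambda^2\langle e_0,\dots,e_4\rangle$, and read indices modulo 5. The {\sl pentagon} is the span $V_P$ of the five sides $v_i=e_i\wedge e_{i+1}$. The bracket of two adjacent sides is a diagonal, and that of two disjoint sides is zero. So $V_P$ is null, and by Lemma \ref{la} it belongs to (III).

As matrices, adjacent sides anticommute and disjoint sides commute. Moreover $1$, the $v_i$ and the $v_iv_j$ with $i<j$ form a basis of $M_4(\Cb)$. The relations of $\cala_{V_P}$ are therefore
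\[
x^ix^{i+1}=x^{i+1}x^i,\qquad x^ix^{i+2}=-x^{i+2}x^i,\qquad\sum_i(x^i)^2=1 .
\]
The corresponding homogeneous quadric appears, in another context, as case (5d) in Ueyama's list of skew quadrics \cite{U}, where its even Clifford algebra is found to be $M_4(\Cb)$.

\begin{proposition}\label{mod}
Near $V_P$, the null 5-planes of $\mathfrak g$ form an analytic manifold of dimension 15. Up to conjugation, the generic spaces {\rm(I)}, the generic spaces {\rm(II)} and the spaces {\rm(III)} near $V_P$ depend on 7, 5 and 5 parameters respectively. They satisfy $\dim I(V)=2$, $1$ and $0$ respectively, so the three classes are distinct.
\end{proposition}

The Grassmannian of 5-planes in $\mathfrak g$ has dimension 25. Nullity is the vanishing of the restriction to $V$ of the Cartan form, which is a section of the bundle $\Lambda^3V^*$ of rank 10. Among any three sides of the pentagon, two are adjacent. Move the third side in the direction of the bracket of these two, and keep the other sides fixed. The derivative of the section is then a non-zero multiple of the basis element of $\Lambda^3V_P^*$ given by the three sides. So the section is transverse to zero at $V_P$, and its zero set is a manifold of dimension 15 there.

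The bivector $\sum x^iv_i$ is decomposable if and only if all the products $x^ix^{i+2}$ vanish. This locus is a union of five planes, which meet along the five sides. The stabilizer of $V_P$ in $O(5)$ therefore permutes the sides up to sign, and is finite. A rotation of $W$ relating two spaces near $V_P$ preserves their common support $\langle e_0,\dots,e_4\rangle$. This leaves $15-10=5$ moduli. The products $v_i\wedge v_{i+2}$ show that $I(V_P)=0$, and this is an open condition.

In (I), suppose that the $\varphi_\mu$ are distinct modulo $\pi$. Then $L$ is spanned by bivectors $e_\mu\wedge k_\mu$, where the $k_\mu\in K$ are pairwise independent. Their products show that $I(V)=K$, and that they are the only decomposable elements of $L$ up to scalars. A rotation relating two such spaces preserves $K$, hence matches the spaces $L=V\cap(S\wedge K)$, and hence matches these four bivectors up to order and sign. So the conjugacy class of $V$ determines $(\varphi,m)$ up to finitely many choices. It also determines whether $m=0$.

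In (II), suppose that $\det(1-g)\ne0$. In the notation of the proof of Lemma \ref{real}, $B$ corresponds to $\alpha+\beta=(1-g)x$, so both $q$ and $B$ are onto. That proof shows that $I(V)=\Rb e_0$ and that $V$ determines the flag $\Rb e_0\subset S$. The stabilizer of this flag is a finite extension of $SO(3)\times SO(2)$. The factor $SO(2)$ preserves $V$, and $SO(3)$ conjugates $g$. This leaves $8-3=5$ moduli.\fin

\section{Hochschild dimension and the volume form}\label{hoch}

It remains to see that the relations do not make the algebras collapse. For a null 5-plane $V$ with orthonormal basis $v_a$, let $\calb_V$ be the quadratic algebra defined by the requirement that $F_V^2$ be a multiple $C\cdot1$ of the unit matrix. Then $C=\sum(x^a)^2$. It is central because $F_V^2$ commutes with $F_V$, and $\cala_V=\calb_V/(C-1)$.

We consider three connected analytic parameter spaces: that of (I), that of (II), and a neighbourhood of $V_P$ in the manifold of Proposition \ref{mod}. Each has a base point $V_0$, which is the ordinary sphere in the first two cases and $V_P$ in the third. {\sl Generic} will mean outside a countable union of analytic subsets not containing the base point.

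\begin{theo}\label{reg}
$(i)$ For generic $V$ in each of these three spaces, $\calb_V$ is Koszul of global dimension 5, with Hilbert series $(1-t)^{-5}$. For every $n$, the polynomials of degree at most $n$ in $\cala_V$ form a space of the same dimension as on the ordinary $S^4$.

$(ii)$ For these $V$, the Hochschild homology $H_k(\cala_V,M)$ vanishes for all $k>4$ and all bimodules $M$, and the class of $\ch_2(e_V)$ in $H_4(\cala_V,\cala_V)$ is non-zero.

$(iii)$ The class of $\ch_2(e)$ is non-zero for every member of {\rm(IV)}.
\end{theo}

We begin with $(i)$. Let $E$ be the span of the generators of $\calb=\calb_V$. Let $V^k\subset M_4(\Cb)$ be the complex span of the products of $k$ elements of $V$, with $V^0=\Cb1$. Put $R_0=\Cb$ and $R_1=E$. For $2\le k\le5$ let $R_k\subset E^{\otimes k}$ consist of the tensors
\[
\sum\tr(Tv_{a_1}\cdots v_{a_k})\,x^{a_1}\otimes\dots\otimes x^{a_k},\qquad T\in M_4(\Cb),\quad\tr(TV^{k-2})=0 .
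\]
Then $R_2$ is the space of relations of $\calb$. By cyclicity of the trace, $R_k$ lies in $E\otimes R_{k-1}$ and in every $E^{\otimes i}\otimes R_2\otimes E^{\otimes k-2-i}$. We thus have a subcomplex $\calb\otimes R_\bullet$ of the Koszul complex.

Nullity gives $V^2\subset V_\Cb^\perp$ and $V^3\subset1^\perp$ for the trace form. So the dimensions of $V^2,V^3,V^4,V^5$ are at most $11,15,16,16$. The space $V_0$ has a basis of five involutions which commute or anticommute in pairs and whose product is a scalar. Together with $1$ and their products in pairs they form a basis of $M_4(\Cb)$. The four bounds are therefore attained at $V_0$, and so on a Zariski neighbourhood of $V_0$ in the variety of null 5-planes. There $1\in V^2$, so $V^{k-2}\subset V^k$ and
\[
\dim R_k=\dim V^k-\dim V^{k-2}=\binom5k\qquad(2\le k\le5).
\]
In particular $R_5$ is spanned by the non-zero cyclic tensor
\[
w=\sum\tr(v_{a_1}\cdots v_{a_5})\,x^{a_1}\otimes\dots\otimes x^{a_5}.
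\]

At $V_0$ the relations of $\calb$ are $x^ax^b=\pm x^bx^a$. By comparison of dimensions, $\calb\otimes R_\bullet$ is the whole Koszul complex of this skew polynomial algebra, and so it resolves $\Cb$. We spread this out by the rank argument of Drinfeld (cf.\ \cite[Chapter 6]{PP}). Suppose that the components $\calb_j$ with $j<n$ have constant dimension on a Zariski neighbourhood of $V_0$. Then
\[
0\to\calb_{n-5}\otimes R_5\to\dots\to\calb_{n-2}\otimes R_2\to\calb_{n-1}\otimes R_1
\]
is a complex of vector bundles, and the cokernel of its last map is $\calb_n$. It is exact at $V_0$. By semicontinuity of ranks it is exact, with constant ranks, on a smaller Zariski neighbourhood. So $\calb_n$ has constant dimension there. Shrinking once more, we keep $C:\calb_{n-2}\to\calb_n$ injective.

On the intersection of these countably many neighbourhoods, $\calb\otimes R_\bullet$ is a linear resolution of $\Cb$ and $C$ is not a zero divisor. The latter fact implies that the graded algebra associated with the degree filtration of $\cala_V$ is $\calb/(C)$. Its Hilbert series is $(1-t^2)(1-t)^{-5}$, which proves $(i)$.

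\medskip
For $(ii)$, write $\cala=\cala_V$ and let $M$ be an $\cala$-bimodule. Since $\calb$ is Koszul, $H_*(\calb,M)$ is computed by the subcomplex $M\otimes R_\bullet$ of the Hochschild complex \cite{VdB}. So $H_k(\calb,M)=0$ for $k>5$. For $M=\cala$ the chain $1\otimes w$ is a cycle, because $w$ is cyclic. Its class is non-zero, because the subcomplex has no term of degree 6.

Adjoin to $\calb$ a central invertible square root $r$ of $C$, and call the resulting algebra $\calb'$. The elements $x^a/r$ identify $\calb'$ with $\cala\otimes\Cb[r,r^{-1}]$. Let $r$ act as $1$ on both sides of $M$. As $\Cb[r,r^{-1}]$ is flat over $\Cb[r^2]$, the algebra $\calb'$ is flat over $\calb$ on both sides, so
\[
H_k(\calb,M)=\mathrm{Tor}_k^{\calb'\otimes\calb'^{\rm op}}(M,\ \calb'\otimes_\calb\calb').
\]
The bimodule $\calb'\otimes_\calb\calb'$ splits into two summands, on which $r\otimes1=\pm1\otimes r$. The first is $\calb'$. The second contributes nothing, since the central element $r\otimes1-1\otimes r$ is invertible on it and kills $M$. By the K\"unneth formula \cite{L},
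\begin{equation}\label{kun}
H_k(\calb,M)\simeq H_k(\calb',M)\simeq H_k(\cala,M)\oplus H_{k-1}(\cala,M).
\end{equation}
The projection on the second summand is the contraction with the derivation $r\partial_r$, followed by evaluation at $r=1$.

Taking $k\ge6$ in (\ref{kun}) gives $H_j(\cala,M)=0$ for $j\ge5$. For $k=5$ the contraction is therefore an isomorphism $H_5(\calb,\cala)\to H_4(\cala,\cala)$. On $\calb$ the derivation $r\partial_r$ is the Euler derivation, so the contraction sends $1\otimes w$ to $w=2^5\,\ch_2(e_V)$. This proves $(ii)$.

\medskip
For $(iii)$, let $\chi$ be the character with $\chi(F)=c=\diag(\sigma_1,-\sigma_1)$. Each $y\in V_\Cb$ which anticommutes with $c$ satisfies $(c+\epsilon y)^2=1$ modulo $\epsilon^2$. It therefore defines a point derivation $\partial$ at $\chi$ with $\partial(F)=y$. Take
\[
y_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad y_2=\begin{pmatrix}0&0\\0&\sigma_\psi\end{pmatrix},\quad
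y_3=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad y_4=\begin{pmatrix}\sigma_2&0\\0&0\end{pmatrix}.
\]
The Hochschild cocycle $\chi\otimes\partial_1\otimes\partial_2\otimes\partial_3\otimes\partial_4$ takes on $2^5\ch_2(e)$ the value
\[
\tr(c\,y_1y_2y_3y_4)=\tr(\sigma_1\sigma_\psi\sigma_2)=-2i\sin\psi\ne0 .
\]
This completes the proof.\fin

For generic $V$, part $(i)$ shows that the $x^a$ are linearly independent in $\cala_V$. So $V$ is recovered from the pair $(\cala_V,e_V)$, and the moduli of Proposition \ref{mod} are moduli of inequivalent spherical manifolds. None of these is a quotient of a suspension $S^4_{\mathbf u}$, apart from those of (I) with $m=0$. Indeed the suspensions are the members of (I) with $m=0$, and $K\subset I(V)$ for every member of (I).

\section{Further prospect}\label{further}

Three questions are left open. The first is the structure of the degenerate solutions $(\alpha)$ and $(\beta)$ of Theorem \ref{class}. The second is to find the exact set of parameters for which Theorem \ref{reg} holds. It is expected in \cite{DL} that the homogeneous algebras of spherical manifolds are Koszul and regular, and we have proved Koszulity only generically, and in (III) only near the pentagon. The third is whether the new spheres carry spectral triples, as the $\theta$-deformations do.

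\section{Appendix: The types (d), (e) and (f)}

We prove Lemma \ref{ld}. Put $V=V(F)$, $U=\langle u_1,u_2,u_3\rangle$ and $U'=\langle u'_1,u'_2,u'_3\rangle$. In all three types we can write
\[
F=\sum_i(\varepsilon_i\otimes a_i+\eta_i\otimes b_i+\varepsilon'_i\otimes c_i),
\]
where the $a_i,b_i,c_i$ span $\calh$. One has $b=0$ in type (d), $c=0$ in type (e), and $a_1=a_2=c_1=c_2=0$ in type (f). These shapes are preserved by a simultaneous change of the bases $u_i$ and $u_i'$ in (d) and (e).

Since types (a) and (c) are excluded, we have the following.
\begin{itemize}
\item In type (d) the $a_i$ are linearly independent, and so are the $c_i$. Indeed a relation among the $a_i$ puts $V_\Cb$ in $u\wedge W_\Cb+\Lambda^2(U'+\Cb u)$ for some $u\in U$.
\item In type (e) the $b_i$ are linearly independent. Otherwise we may assume $b_3=0$, and then $V_\Cb\subset u_3\wedge W_\Cb+\Lambda^2(U+\Cb u_3')$.
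\item In type (f) the elements $b_1,b_2$ are not both zero.
\end{itemize}

By (\ref{prod}), the relation $F^2=1$ implies that all the components of $F\wedge F\in\Lambda^4W_\Cb\otimes\cala$ lie in $[\cala,\cala]$. Computing these components, we get, modulo $[\cala,\cala]$,
\begin{equation}\label{comm}
\{a_i,c_j\}\equiv\{b_i,b_j\},\qquad\{a_i,b_j\}\equiv\{a_j,b_i\},\qquad\{c_i,b_j\}\equiv\{c_j,b_i\}.
\end{equation}
The same equations, with numbers in place of $a_i,b_i,c_i$, characterize the decomposable bivectors.

\medskip\noindent\underline{The case $d\le4$.}
It suffices to find a coordinate $x\ne0$ with $\{x,\calh\}\equiv0$, since $x^*\in\calh$ and $2xx^*\equiv\{x,x^*\}$. In type (d), the spans of the $a_i$ and of the $c_i$ have a common element $x\ne0$, and it has this property by (\ref{comm}). In type (f), take a non-zero element among $b_1,b_2$. In type (e) all $\{b_i,b_j\}\equiv0$, so we are done if the $b_i$ span $\calh$. If they do not, then modulo their span $a_i=n_ih$, with $h\in\calh$ and $0\ne n\in\Cb^3$. Any non-zero $x=n_ib_j-n_jb_i$ then works.

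\medskip
From now on $d\ge5$. We show that $V$ is graded, contrary to the hypothesis, or reach another contradiction. Note that a bivector orthogonal to $V_\Cb$ for the bilinear form is also orthogonal to it for the hermitian form, because $V_\Cb$ is stable under conjugation.

\medskip\noindent\underline{Type (d).}
The space $V_\Cb$ has codimension at most one in $D=\Lambda^2U\oplus\Lambda^2U'$. So it contains $u\wedge U$ and $u'\wedge U'$ for some non-zero $u\in U$ and $u'\in U'$. Its decomposable elements form the union of $V_\Cb\cap\Lambda^2U$ and $V_\Cb\cap\Lambda^2U'$, whose supports are $U$ and $U'$. Hence conjugation either preserves $U$ and $U'$ or exchanges them.

For a basis $u,s,s'$ of $U$, the bracket
\[
n=[u\wedge s,u\wedge s']=(u,s)\,u\wedge s'-(u,u)\,s\wedge s'+(u,s')\,s\wedge u
\]
lies in $\Lambda^2U$ and is orthogonal to $V_\Cb$. It vanishes only if $(u,U)=0$. Define $n'\in\Lambda^2U'$ in the same way. The hermitian orthogonal of $V_\Cb$ in $D$ has dimension at most one, so $n$ or $n'$ is zero. This is impossible if $U$ and $U'$ are real. Thus $U'=\bar U$, and taking $u'=\bar u$ and $n'=\bar n$ we get $(u,U)=0$.

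If $U$ is totally isotropic, consider the rotation of $W$ equal to $i$ on $U$ and to $-i$ on $\bar U$. It acts as $-1$ on $V$, and its square acts trivially on $\Lambda^2W$. A multiple of its lift to $SU(4)$ is then a hermitian involution which grades $V$.

Suppose that $U$ is not totally isotropic. Rotate so that $u$ is proportional to $e_5+ie_4$. Then $U=\Cb u\oplus U_0$ with $U_0\subset S_\Cb$. By the Takagi factorization, $U_0$ has a basis $s,s'$, orthonormal for the hermitian form, with
\[
(s,s')=0,\qquad(s,s)=\rho\ge0,\qquad(s',s')=\rho'\ge0 .
\]
The numbers $\rho,\rho'$ are not both zero. They are less than $1$, because $U\cap\bar U=0$. The space $V_\Cb$ is the sum of $u\wedge U_0$, of its conjugate, and of $(V\cap\Lambda^2S)_\Cb$. The space $V\cap\Lambda^2S$ is non-zero and consists of bivectors $v=\lambda\,s\wedge s'+\bar\lambda\,\bar s\wedge\bar s'$. Such a $v$ must be orthogonal to $[u\wedge s,\bar u\wedge\bar s']=-(u,\bar u)\,s\wedge\bar s'$, which means that $\lambda\rho+\bar\lambda\rho'=0$. Hence $\rho=\rho'>0$ and $\lambda$ is imaginary.

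We can therefore write $s=\cos\vartheta\,f_1+i\sin\vartheta\,f_2$ and $s'=\cos\vartheta\,f_3+i\sin\vartheta\,f_4$, where $f_j$ is an orthonormal basis of $S$ and $0<\vartheta<\pi/4$. Then $V\cap\Lambda^2S$ is spanned by $f_1\wedge f_4+f_2\wedge f_3$, which is self-dual or anti-self-dual. So
\[
F=\begin{pmatrix}(\sigma\cdot\alpha)\,y&Z\\Z^*&(\sigma\cdot\beta)\,y\end{pmatrix},
\]
where $y$ is a coordinate and one of the constant vectors $\alpha,\beta$ is zero. Rotate $S$ so that $(f_1,f_2,f_3,f_4)=(e_0,e_3,e_2,\pm e_1)$. According to the sign, $Z=\Delta Y$ or $Z=Y\Delta$, with
\[
\Delta=\diag(\cos\vartheta-\sin\vartheta,\ \cos\vartheta+\sin\vartheta),\qquad Y=\begin{pmatrix}z_1&z_2\\-z_2&z_1\end{pmatrix},\quad z_1,z_2\in\calh .
\]
The relation $F^2=1$ gives $ZZ^*=1-|\alpha|^2y^2$ and $Z^*Z=1-|\beta|^2y^2$. Both are multiples of the unit matrix.

Let $Z=\Delta Y$. The diagonal entries of $ZZ^*$ are $z_1z_1^*+z_2z_2^*$ multiplied by two different numbers, so $ZZ^*=0$. Then $\alpha\ne0$, hence $\beta=0$ and $Z^*Z=1$. This gives $1=Z^*(ZZ^*)Z=0$, a contradiction. If $Z=Y\Delta$, the same argument applies with $ZZ^*$ and $Z^*Z$ exchanged.

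\medskip\noindent\underline{Type (e).}
Let $D$ be the six-dimensional space (e). The decomposable elements of $V_\Cb$ form the space $V_\Cb\cap\Lambda^2U$, of dimension at least two. So $U$ is real, and we take the $u_j$ real and orthonormal. As $\mathfrak{so}(3)$ is not null, $V\cap\Lambda^2U$ is a plane. The bracket $n$ of a basis of this plane is a non-zero real element of $\Lambda^2U$ orthogonal to $V$. Hence $V_\Cb=D\cap n^\perp$.

Replacing each $u_j'$ by its projection on $U^\perp$ does not change $D$. After this replacement, $V_\Cb$ contains $\sum B_{jk}u_j\wedge u'_k$ for every skew matrix $B$, and the Gram matrix $G$ of the $u_j'$ is invertible. Let $A$ be the skew matrix of a non-zero element of $V\cap\Lambda^2U$. Nullity gives $\tr(ABGB')=0$ for all skew $B,B'$. Thus $ABG$ is symmetric for every skew $B$.

Write $A$ and $B$ as the vector products with real vectors $\nu\neq0$ and $p\perp\nu$. Then $AB=p\,\nu^t$, so $G\nu$ is a multiple of $p$ for every non-zero $p\perp\nu$. This forces $G\nu=0$, a contradiction.

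\medskip\noindent\underline{Type (f).}
Here $V_\Cb$ is the whole five-dimensional space (f). Its decomposable elements span $\langle\varepsilon_3,\eta_3,\varepsilon'_3\rangle$. This space is therefore the complexification of a real subspace $N\subset V$. Its support $\langle u_1,u_2,u_1',u_2'\rangle$ is real too, and we may take it to be $S_\Cb$.

For $\lambda\in\Cb^2$ put $u_\lambda=\lambda_1u_1+\lambda_2u_2$ and $u'_\lambda=\lambda_1u'_1+\lambda_2u'_2$. Then $V_\Cb$ is spanned by $N$ and the bivectors $\xi_\lambda=u_\lambda\wedge u_3'+u'_\lambda\wedge u_3$. Modulo $N_\Cb$ one has $u_\lambda\wedge u_\mu\equiv u'_\lambda\wedge u'_\mu\equiv0$ and $u_\lambda\wedge u'_\mu\equiv u_\mu\wedge u'_\lambda$. So the orthogonal projection of $\xi_\lambda$ on $\Lambda^2S_\Cb$ is congruent to $u_\lambda\wedge u'_\mu$, for some $\mu$ independent of $\lambda$.

Suppose that $\mu\ne0$. The projection of $V_\Cb$ on $\Lambda^2S_\Cb$ is then the hyperplane annihilated by the wedge product with $u_\mu\wedge u'_\mu$. Its normal line is real and is spanned by a decomposable bivector, whose self-dual and anti-self-dual parts are both non-zero. By nullity, $[N,N]$ lies in this line. Let $\alpha,\beta:N\to\Rb^3$ be the two projections. The vector products $\alpha(v)\times\alpha(v')$ and $\beta(v)\times\beta(v')$ are then fixed non-zero vectors multiplied by one and the same 2-form on $N$. If this form is zero, $\alpha$ and $\beta$ have rank at most one. If it is not, both maps vanish on its kernel, which is a line. Either way $(\alpha,\beta)$ fails to be injective on the three-dimensional space $N$, which is absurd.

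Suppose finally that $\mu=0$. Then $V=N\oplus V_1$ with $V_1\subset S\wedge K$. The complexification of $V_1$ consists of the bivectors $u_\lambda\wedge k'+u'_\lambda\wedge k$, where the basis $k,k'$ of $K_\Cb$ is the projection of $u_3,u_3'$. Let $p\wedge e_4+q\wedge e_5$ and $p'\wedge e_4+q'\wedge e_5$ be a real basis of $V_1$. The description just given shows that $p,q,p',q'$ is a basis of $S$, and that $p\wedge p'$ and $q\wedge q'$ lie in $N$. The bracket of the two basis elements has the component $-(p\wedge p'+q\wedge q')$ in $\Lambda^2S$. This is a non-zero real element of $N$, so $[V,V]$ is not orthogonal to $V$. This last contradiction proves Lemma \ref{ld}.\fin

\end{document}
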